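\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\erem}{\hfill$\lozenge$\end{rem}}
\newcommand{\vi}{${\sf (i)}\;$}
\newcommand{\vii}{${\sf (ii)}\;$}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\bb}{\mathsf b}
\newcommand{\BB}{\mathsf B}
\newcommand{\dd}{\mathsf d}
\newcommand{\MM}{\mathscr M}
\newcommand{\HH}{\mathscr H}
\newcommand{\CC}{\mathscr C}
\newcommand{\g}{\mathfrak g}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{\mathsf{Alg}_B}
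\newcommand{\id}{\mathrm{id}}
\newcommand{\iso}{\stackrel{\sim}{\to}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Mapping cones, cyclic homology, and the inverse problem\\ for the Gauss-Manin connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the structure carried by the Hochschild complex of a flat family of associative algebras in characteristic zero. Over any commutative base $B\supset\Q$, inverting the homomorphisms that induce isomorphisms on Hochschild homology turns the category of such families into the homotopy category of connective mixed modules over the Hochschild complex of $B$. This is a Kan-Thurston theorem for algebras.

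As a consequence, every $\mathscr D$-module on a smooth affine variety over $\overline\Q$, with any finite Hodge filtration, is the periodic cyclic homology of a flat family, equipped with its Gauss-Manin connection. In particular, that connection may be irregular or non-holonomic. Over $\C$, the exponents at a regular singular point are always algebraic, and every algebraic number occurs. The algebras we construct are not finitely generated.
\end{abstract}

\tableofcontents

\section{Introduction}
All rings in this paper contain $\Q$. Tensor products and Hochschild complexes are taken over $\Q$ when no other base is indicated, and complexes are graded homologically. The letter $B$ denotes a fixed commutative unital ring. Algebras are associative, but neither algebras nor their homomorphisms are required to be unital.

\subsection{Which connections are Gauss-Manin connections?}
The de Rham cohomology of a family of algebraic varieties carries a flat connection of a very special kind. Its singularities are regular, its local monodromy is quasi-unipotent, and it preserves a rational structure.

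Getzler \cite{Ge} found a connection on the periodic cyclic homology of a family of associative algebras. Ginzburg and Schedler \cite[\S4.4]{GS} constructed it by means of noncommutative differential forms, for any algebra $A$ with a central subalgebra $B$ such that $A/B$ is a free $B$-module. Their construction is formally the same as the classical one, so it is natural to ask how much of the classical theory comes with it.

For smooth and proper DG algebras a good deal does. The Hodge-to-de Rham spectral sequence degenerates, by a theorem of Kaledin (see \cite{Ma}). Petrov, Vaintrob and Vologodsky \cite{PVV} proved regularity and quasi-unipotence, and the $p$-curvature has been studied further in \cite{Ch,Re}. A rational structure is predicted in \cite{KKP,Bl}, and \cite{PVV} records the expectation of something like a mixed Hodge structure on the periodic cyclic homology of a DG algebra. On the other hand, Burghelea \cite{Bu} showed that periodic cyclic homology of a group algebra can have contributions from elements of infinite order; see \cite{EM} for finitely presented examples. As far as we know, it has not been determined which connections actually occur.

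We answer this question in the generality of \cite{GS}. Over $\overline\Q$, all of them occur.

\subsection{A Kan-Thurston theorem for algebras}
Kan and Thurston \cite{KT} proved that every connected space has the homology of a discrete group. Thus group homology has no structure beyond that of the homology of spaces. Our main theorem is the analogous statement for algebras: the Hochschild complex of a $B$-algebra has no structure beyond the Connes differential and the action of the Hochschild complex of $B$.

The difficulty is to kill one Hochschild class without killing any other. The following observation shows how this can be done. Let $G=\bigoplus_{j\geq0}G_j$ be a graded algebra. The homomorphism
\begin{equation}\label{three}
G\to\Mat_3(G),\qquad a\mapsto\diag(a,\,a,\,(-2)^ja),\quad a\in G_j,
\end{equation}
acts on the weight $j$ part of Hochschild homology as the scalar $2+(-2)^j$. So it kills weight one and nothing else. We will find a similar homomorphism that kills the contribution of the unit element of a torsion-free group, and nothing else. We then show that any Hochschild class comes from an algebra in which the intersection of these two pieces is freely generated by that class. This last step uses algebraic $K$-theory.

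Several ideas here have antecedents. Representing Hochschild classes by $K$-theory classes of square-zero extensions goes back to Goodwillie \cite{Go} and to Dundas and McCarthy \cite{DM}. The Kan-Thurston theorem was applied to cyclic homology in \cite{Bu}. The closest results in spirit concern stable categories. Ramzi, Sosnilo and Winges \cite{RSW1,RSW2} realize every spectrum as a $K$-theory spectrum, and every localizing motive as the motive of a category. Ramzi \cite{Ra} computes the endomorphisms of topological Hochschild homology; see also Efimov \cite{Ef}. We do not use these results, and we work with ordinary algebras throughout.

\subsection{Layout of the paper}
In \S\ref{calc} we set up the Hochschild complex of a family and the Gauss-Manin connection. In \S\ref{cones} we construct mapping cones of algebra homomorphisms and a noncommutative Bernoulli shift.

The three main results are stated in \S\ref{results}. Theorem \ref{real} realizes every connective mixed module by an algebra. Theorem \ref{equiv} upgrades this to an equivalence of categories. Theorem \ref{gm} solves the inverse problem for the Gauss-Manin connection. The limits of these results are discussed in Remark \ref{scope}. The proofs occupy \S\ref{proofs}.

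\section{The Hochschild complex of a family}\label{calc}
\subsection{Mixed complexes}
Let $\La=\Q[\BB]/(\BB^2)$, where $\BB$ has degree $1$. A \emph{mixed complex} is a DG $\La$-module. We write $\MM$ for the derived $\infty$-category of mixed complexes, with the tensor product over $\Q$. The symbol $\Hom$ refers to homotopy classes of morphisms, and equalities of morphisms are meant up to homotopy. Thus
\[\Hom_\MM(\La[n],X)=H_n(X).\]
We call $X$ \emph{connective} if $H_n(X)=0$ for $n<0$.

For a unital algebra $R$, let $C(R)$ be the normalized Hochschild complex, with its differentials $\bb$ and $\BB$. Its homology is denoted $HH_\bullet(R)$. The functor $C$ is symmetric monoidal, so $C(B)$ is a commutative algebra in $\MM$. Let $\MM_B$ be the category of modules over it. For $X\in\MM$ and $N\in\MM_B$ one has
\begin{equation}\label{adj}
\Hom_{\MM_B}(C(B)\otimes X,\,N)=\Hom_\MM(X,N).
\end{equation}

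\subsection{Families of algebras}
An algebra \emph{has local units} if each finite subset of it lies in $eAe$ for some idempotent $e$. Let $\Alg$ be the category of $B$-algebras that have local units and are free as $B$-modules. For $A\in\Alg$, put $A^+=B\oplus A$ and let $C(A)\in\MM_B$ be the kernel of $C(A^+)\to C(B)$. It is connective. By Wodzicki's theorem \cite{Wo} it computes the Hochschild homology of $A$, and for unital $A$ it agrees with the complex defined above.

Write $\Mat_I$ for the algebra of $I\times I$ rational matrices with finitely many nonzero entries, and $\Mat_\infty$ when $I=\{1,2,\ldots\}$. We use the following standard facts \cite{L,Wo}.
\begin{itemize}
\item The functor $C$ commutes with direct sums and filtered colimits. If $R$ is a $\Q$-algebra with local units, then $C(R\otimes A)\simeq C(R)\otimes C(A)$.
\item The corner embeddings $A\to\Mat_I\otimes A$ all induce the same isomorphism on $C$. So the block sum of two homomorphisms induces the sum of the two morphisms.
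\item A short exact sequence in $\Alg$ gives a cofiber sequence in $\MM_B$.
\end{itemize}

\subsection{Graded algebras}
Let $H$ be a group, and let $G=\bigoplus G_j^h$ be a unital algebra graded by \emph{weight} $j\geq0$ and by $h\in H$. A Hochschild chain $a_0\otimes\dots\otimes a_n$ has a total weight, and the product of the $H$-degrees of its entries has a conjugacy class. This gives a decomposition of mixed complexes
\[C(G)=\bigoplus\nolimits_{j,[h]}C(G)_{j,[h]}.\]
Write $C(G_0,G_1)$ for the Hochschild complex of $G_0$ with coefficients in the bimodule $G_1$.

\begin{lem}\label{graded}
\vi The inclusion of $C(G_0,G_1)$ into $C(G)$ induces quasi-isomorphisms of mixed complexes
\[\La\otimes C(G_0,G_1)_{[h]}\to C(G)_{1,[h]}.\]

\vii Let $R=\bigoplus R^h$ be a unital $H$-graded algebra such that each $R^h$ contains an invertible element. If $HH_\bullet(R^1)=0$, then $C(R)_{[1]}$ is acyclic.
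\end{lem}
\begin{proof}
(i) A chain of weight one has exactly one entry in $G_1$. The chains in which this entry is $a_0$ form the subcomplex $C(G_0,G_1)$. The quotient is a shift of the Hochschild complex of $G_0$ with coefficients in the two-sided bar resolution of $G_1$. It therefore maps quasi-isomorphically to $C(G_0,G_1)[1]$. This map sends $a_0\otimes a_1\otimes\cdots$ to $a_0a_1\otimes a_2\otimes\cdots$ if $a_1\in G_1$, and to zero otherwise. It takes $\BB x$ to $x$ for $x\in C(G_0,G_1)$, which proves the claim.

(ii) There is a spectral sequence $H_p(H,HH_q(R^1))\Rightarrow HH_{p+q}(R)_{[1]}$; see \cite{Lo}.
\end{proof}

\subsection{Gauss-Manin connection}\label{gmdef}
Suppose here that $B$ is smooth over a field $\kk$, and put $\Om=\Om^\bullet_{B/\Q}$. This is a flat $B$-module. The Hochschild-Kostant-Rosenberg theorem identifies $C(B)$ with $(\Om,0,\dd)$ as a commutative algebra in $\MM$; see \cite{TV}.

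Let $u$ be a variable of degree $-2$. The functor $X\mapsto X^-=(X[[u]],\bb+u\BB)$ identifies $\MM$ with the category of $u$-complete DG $\Q[u]$-modules, and its inverse is reduction modulo $u$. It therefore identifies $\MM_B$ with the category of $u$-complete DG modules over $(\Om[[u]],u\dd)$.

Let $\g$ be a finitely generated projective $B$-module of $\Q$-derivations of $B$, closed under the bracket. Its Chevalley-Eilenberg algebra $\Om_\g=\bigwedge_B\g^\vee$ receives a map from $\Om$. For $N\in\MM_B$, form the completed derived tensor product
\[N_\g=N^-\,\widehat\otimes_{\Om[[u]]}\ \Om_\g[[u]].\]
If $N=C(A)$ and $\g=0$, then $N_0$ is the negative cyclic complex of $A$ relative to $B$. It computes $HC^-_\bullet(A/B)$, while $N_0/u$ computes $HH_\bullet(A/B)$ and $N_0[u^{-1}]$ computes $HP_\bullet(A/B)$. The \emph{Hodge filtration} $F^jHP_0(A/B)$ is the image of $u^jHC^-_{2j}(A/B)$.

The filtration of $\Om_\g$ by the degree of forms gives a finite filtration of $N_\g[u^{-1}]$. The first page of its spectral sequence is $\Om_\g\otimes_BHP_\bullet(A/B)$, a DG module over $(\Om_\g[u^{\pm1}],u\dd)$. The differential on this page is therefore $u\nabla$, for a flat $\g$-connection $\nabla$ on $HP_\bullet(A/B)$. These connections are compatible with inclusions $\g\subset\g'$.

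For $\g=\Der_\kk B$ we take $\nabla$ as our definition of the \emph{Gauss-Manin connection}. This is the filtration construction, which is carried out on noncommutative forms in \cite[\S4.4]{GS} and compared with Getzler's formula in \cite{PVV}. The connection and the Hodge filtration depend only on the object $C(A)$ of $\MM_B$.

\section{Mapping cones}\label{cones}
\subsection{Cone and suspension}
Let $\CC$ be the algebra of infinite rational matrices with finitely many nonzero entries in each row and each column. It contains $\Mat_\infty$ as an ideal, and we put $\Sigma=\CC/\Mat_\infty$; see \cite{Wa} and \cite[\S1.4]{L}.

The block sum $\phi$ of countably many copies of the identity of $\CC$ is conjugate to $\id\oplus\phi$. Hence $HH_\bullet(\CC)=0$. By excision, $C(\Sigma)\simeq\Q[1]$.

\subsection{The cone of a homomorphism}
Let $f:F\to A$ be a morphism in $\Alg$. The algebra $\CC\otimes F$ acts on both sides of $\Mat_\infty\otimes A$ through $f$, so we can form their semidirect product. The pairs $(f(x),-x)$ with $x\in\Mat_\infty\otimes F$ form an ideal in it. Let $\Cone(f)$ be the quotient by this ideal. There is a morphism of short exact sequences
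\begin{equation}\label{ladder}
\begin{array}{ccccccccc}
0&\to&\Mat_\infty\otimes F&\to&\CC\otimes F&\to&\Sigma\otimes F&\to&0\\
&&\downarrow&&\downarrow&&\|\\
0&\to&\Mat_\infty\otimes A&\to&\Cone(f)&\to&\Sigma\otimes F&\to&0.
\end{array}
\end{equation}
We embed $A$ into $\Cone(f)$ as the first corner of $\Mat_\infty\otimes A$.

\begin{lem}\label{cone}
The algebra $\Cone(f)$ belongs to $\Alg$, and $\Cone(f)/A$ is a free $B$-module. The composite $F\to A\to\Cone(f)$ factors through $\CC\otimes F$. There is a cofiber sequence
\[C(F)\to C(A)\to C(\Cone(f)).\]
\end{lem}
\begin{proof}
Freeness and the factorization are visible in \eqref{ladder}. Let $e\in F$, $e'\in A$ and $p\in\Mat_\infty$ be sufficiently large local units, with $f(e)\in e'Ae'$. Then $(p\otimes(e'-f(e)),\,1\otimes e)$ is a local unit in $\Cone(f)$.

By excision, the left square of \eqref{ladder} becomes a homotopy pushout after applying $C$. Since $C(\CC\otimes F)\simeq0$, this gives the cofiber sequence.
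\end{proof}

\subsection{A noncommutative Bernoulli shift}
Given a group $H$, let $W=\bigotimes_{s\in H}\CC$ be the infinite tensor product of copies of $\CC$. The group acts on $W$ by moving the factor in position $s$ to position $hs$.

\begin{lem}\label{bern}
We have $HH_\bullet(W)=0$. If $H$ is torsion-free, then there is a trace $\tau:W\rtimes H\to\Q$ with $\tau(1)=0$ and $\tau(h)=1$ for all $h\in H\smallsetminus\{1\}$.
\end{lem}
\begin{proof}
The first assertion follows from the K\"unneth formula, since $\CC$ is a tensor factor of $W$.

Choose a linear map $\lambda:\CC\to\Q$ with $\lambda(1)=1$. Set $\tau=0$ on $W$. For $h\neq1$, each orbit $\langle h\rangle s\subset H$ is a copy of $\Z$. For $w=\bigotimes w_s$ put
\[\tau(wh)=\prod_{\langle h\rangle s}\lambda\bigl(\cdots w_{h^2s}\,w_{hs}\,w_s\,w_{h^{-1}s}\cdots\bigr).\]
All the products are finite, because almost all $w_s$ equal $1$.

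Let $a\in W$ be concentrated in position $s$. Passing from $wh$ to $a\cdot wh$ multiplies $w_s$ by $a$ on the left. Passing to $wh\cdot a$ multiplies $w_{hs}$ by $a$ on the right. Both operations insert $a$ between $w_{hs}$ and $w_s$, so $\tau$ vanishes on commutators with $W$. Conjugation by $k\in H$ carries the orbits of $h$ to those of $khk^{-1}$ and preserves the ordered products. Hence $\tau$ is a trace.
\end{proof}

\section{Realization of Hochschild and cyclic homology}\label{results}
\subsection{Hochschild complexes}
In this subsection $B$ is an arbitrary commutative $\Q$-algebra.

\begin{thm}\label{real}
Let $N\in\MM_B$ be connective, let $A_0\in\Alg$, and let $\theta_0:C(A_0)\to N$ be a morphism in $\MM_B$. Then there exist an algebra $A\in\Alg$, an injective homomorphism $i:A_0\to A$, and an isomorphism $\theta:C(A)\iso N$ such that $\theta\circ C(i)=\theta_0$.
\end{thm}

Taking $A_0=0$, we see that every connective $N$ is a Hochschild complex.

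\begin{rem}\label{unital}
The algebra realizing $N$ can be made unital, in either of two ways. If $C(A)\simeq N$, then $N$ is the \emph{reduced} Hochschild complex of $A^+$; reduced homology is the version used in \cite{GS}. The algebra $\Cone(B\to A^+)$ is also unital, and its unreduced Hochschild complex is $N$, by Lemma \ref{cone}. In both cases $B$ is a central subalgebra and the quotient by $B$ is a free $B$-module.
\erem

Call a morphism in $\Alg$ a \emph{Hochschild equivalence} if it induces an isomorphism on $HH_\bullet$. Let $\HH_B$ be the category obtained from $\Alg$ by formally inverting these morphisms.

\begin{thm}\label{equiv}
The functor $C$ induces an equivalence between $\HH_B$ and the homotopy category of connective objects of $\MM_B$.
\end{thm}

Thus any invariant of families that respects Hochschild equivalences is a functor of the $C(B)$-module $C(A)$, and can be studied without reference to algebras. Here are two immediate consequences.

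\begin{cor}\label{plus}
\vi Every unital $\Q$-algebra $V$ embeds in an algebra $A$ such that $V/[V,V]\iso A/[A,A]$ and $HH_n(A)=0$ for all $n>0$. In particular, $HP_0(A)=V/[V,V]$.

\vii For $m,n\geq0$, every natural transformation $HH_n\to HH_m$ of functors on $\Alg$ has the form $c\mapsto\alpha\cdot c+\beta\cdot\BB c$, for unique $\alpha\in HH_{m-n}(B)$ and $\beta\in HH_{m-n-1}(B)$.
\end{cor}
\begin{proof}
For (i), apply Theorem \ref{real} with $B=\Q$ to the truncation $C(V)\to HH_0(V)$. For (ii), the functor $H_n$ is corepresented by $C(B)\otimes\La[n]$, by \eqref{adj}. Now use Theorem \ref{equiv} and Yoneda's lemma.
\end{proof}

Part (ii) is the counterpart for ordinary algebras of Ramzi's computation \cite{Ra} for stable categories.

\subsection{The inverse problem}
Let $B$ now be smooth over a field $\kk$. An \emph{absolute} connection on a $B$-module $M$ is a connection $\nabla:M\to\Om^1_{B/\Q}\otimes_BM$. It induces an ordinary, $\kk$-linear connection. When $\kk$ is algebraic over $\Q$, the two notions coincide.

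\begin{thm}\label{gm}
Let $M$ be any $B$-module with a flat absolute connection $\nabla$. Let
\[M=F^0\supset F^1\supset\dots\supset F^r=0\]
be submodules such that $\nabla F^j\subset\Om^1_{B/\Q}\otimes_BF^{j-1}$ for $j\geq1$. Then there is a unital algebra $A$, containing $B$ as a central subalgebra with $A/B$ a free $B$-module, such that
\[HP_0(A/B)\cong M,\qquad HP_1(A/B)=0.\]
Under this isomorphism, the Gauss-Manin connection is the connection induced by $\nabla$, and the Hodge filtration is $F^\bullet$. Moreover, $HH_{2j}(A/B)\cong F^j/F^{j+1}$, and the odd Hochschild homology vanishes.
\end{thm}

The same statement holds for reduced homology, by Remark \ref{unital}. Adding a shifted summand in the proof realizes a second module as $HP_1$ at the same time.

One may always take $F^1=0$. So over $\overline\Q$ \emph{every $\mathscr D$-module is a Gauss-Manin module}. For example, there are flat families whose periodic cyclic homology is the irregular connection $\dd+\dd x$ on the affine line, or the connection $\dd+\sqrt2\,\dd x/x$ on the punctured line. There are others for which it is a delta-function module, or the non-holonomic module $\mathscr D_B$ itself.

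Over a field with transcendental elements, some hypothesis such as absoluteness is needed. Indeed, by \S\ref{gmdef}, periodic cyclic homology can also be differentiated along derivations of $\kk$. This leaves the following remnant of the local monodromy theorem, valid with no finiteness assumption on the algebra.

\begin{prop}\label{expo}
Let $B$ be a localization of $\kk[x]$ at one nonzero polynomial, and let $A\in\Alg$. Suppose that $HP_i(A/B)$ is a finitely generated $B$-module with at worst a regular singularity at $x=0$. Then its exponents at $x=0$ are algebraic numbers.

For $B=\kk[x^{\pm1}]$ and $\lambda\in\kk$, the rank one connection $\dd+\lambda\,\dd x/x$ is a Gauss-Manin connection if and only if $\lambda$ is algebraic over $\Q$.
\end{prop}

The third classical property, the existence of a rational structure, disappears altogether.

\begin{cor}\label{noreal}
There is no real structure, and hence no rational structure, on $HP_0(A/\C)$ that is functorial in the complex algebra $A$. This remains true if one allows only algebras whose total Hochschild homology over $\C$ is one-dimensional.
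\end{cor}
\begin{proof}
Take $B=\C$. Multiplication by $\sqrt{-1}$ is an endomorphism of the module $N=C(B)$, since $\dd\sqrt{-1}=0$. Apply Theorem \ref{real} to $A_0=\C\oplus\C$ and $\theta_0=(1,\sqrt{-1})$. We obtain an algebra $A$ with $HH_\bullet(A/\C)=\C$ and two homomorphisms $\C\to A$. They induce isomorphisms on $HP_0$ that differ by the factor $\sqrt{-1}$, so they cannot both preserve real lines.
\end{proof}

\begin{rem}\label{scope}
Our algebras are built from infinite matrices and are not finitely generated. Theorem \ref{gm} shows that some finiteness hypothesis is indispensable in \cite{PVV}. It does not determine which connections come from smooth and proper families. It also leaves open the lattice conjecture of \cite{KKP,Bl}, and Burghelea's conjecture for groups with a finite classifying space. We do not know whether a connection of finite rank over $\overline\Q$ can always be realized by a finitely presented algebra.
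\erem

\section{Proofs}\label{proofs}
\subsection{Homology spheres}\label{spheres}
Fix a unital $\Q$-algebra $V$. Write elements of $V[\eps]=V\otimes\Q[\eps]/(\eps^2)$ as $a=\bar a+\eps a'$. Contraction with the derivation $a\mapsto a'$ gives a map
\[\iota:\ HH_{n+1}(V[\eps])\to HH_n(V),\qquad a_0\otimes a_1\otimes\dots\otimes a_{n+1}\mapsto\bar a_0a_1'\otimes\bar a_2\otimes\dots\otimes\bar a_{n+1}.\]
For a group $H$, the map
\[[h_1|\dots|h_m]\mapsto(h_1\cdots h_m)^{-1}\otimes h_1\otimes\dots\otimes h_m\]
identifies $H_m(H,\Q)$ with $HH_m(\Q H)_{[1]}$. Thus, for $m\geq1$, a homomorphism $\rho:H\to\GL_\infty(R)$ gives a map $\rho_*:H_m(H,\Q)\to HH_m(R)$, by means of the matrix trace. Composing the Hurewicz map with this map for $\rho=\id$ gives the Dennis trace $K_m(R)\to HH_m(R)$.

We need two published results.
\begin{itemize}
\item \cite{Go}: For a nilpotent ideal $J$ in a $\Q$-algebra $R$, the Chern character $K_m(R,J)\otimes\Q\to HC^-_m(R,J)$, which lifts the Dennis trace, is an isomorphism.
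\item \cite{KT,Le}: Every connected complex $X$ admits a homology isomorphism $BH\to X$ with $H$ torsion-free. (In \cite{Le}, the space $BH$ is a locally CAT(0) cube complex.)
\end{itemize}

\begin{lem}\label{sphere}
Let $n\geq0$ and $c\in HH_n(V)$. There exist a torsion-free group $H$ with the homology of $S^{n+1}$, a homomorphism $\rho:H\to\GL_\infty(V[\eps])$, and a generator $y$ of $H_{n+1}(H,\Q)$ such that $\iota\rho_*(y)=c$.
\end{lem}
\begin{proof}
Represent $c$ by a cycle, and multiply the zeroth entries by $\eps$. This gives a cycle $\eps c$ in $C(V[\eps])$. In $\BB(\eps c)$, only the terms $1\otimes\eps a_0\otimes a_1\otimes\dots\otimes a_n$ survive the contraction, so $\iota\BB(\eps c)=c$.

The class $\BB(\eps c)$ lifts to $HC^-_{n+1}(V[\eps],(\eps))$. By Goodwillie's theorem, there are $\kappa\in K_{n+1}(V[\eps])$ and an integer $m>0$ such that the Dennis trace of $\kappa$ is $m\BB(\eps c)$.

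Pull back the acyclic fibration $B\GL_\infty(V[\eps])\to B\GL_\infty(V[\eps])^+$ along the map from $S^{n+1}$ that represents $\kappa$. The result is a space $X$ with the homology of $S^{n+1}$, together with a map $X\to B\GL_\infty(V[\eps])$. This map takes the fundamental class to the Hurewicz image of $\kappa$. Choose $BH\to X$ as above, and let $y$ be $1/m$ times the fundamental class.
\end{proof}

\subsection{Killing one class}
Put $\widetilde V=\Q\oplus(\Mat_\infty\otimes V)$. Then $HH_\bullet(V)$ is a direct summand of $HH_\bullet(\widetilde V)$. The next proposition is the main step of the paper.

\begin{prop}\label{kill}
For every $c\in HH_n(V)$ there are unital $\Q$-algebras $G$ and $G'$, homomorphisms $f:G\to\widetilde V$ and $g:G\to G'$, and a class $z\in HH_n(G)$ with the following properties.

\vi We have $f_*z=c$ and $g_*z=0$.

\vii Every morphism $\varphi:C(G)\to N$ in $\MM$ with $\varphi_*z=0$ factors through $C(g)$.
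\end{prop}
\begin{proof}
Take $H,\rho,y$ from Lemma \ref{sphere}.

\smallskip\noindent\emph{The algebra $G$.} Let $\Om^1\Q H$ be the bimodule of noncommutative one-forms \cite{CQ}. It sits in an exact sequence
\begin{equation}\label{fund}
0\to\Om^1\Q H\to\Q H\otimes\Q H\to\Q H\to0.
\end{equation}
Let $G$ be the tensor algebra of this bimodule over $\Q H$. We regard it as an ordinary algebra, so no signs enter its Hochschild complex. It is graded by weight and by $H$: the elements $h$ and $\dd h$ have weights $0$ and $1$ respectively, and both have $H$-degree $h$.

Write $\rho=\rho_0+\eps\rho_1$. Then $\rho_0:\Q H\to\widetilde V$ is a homomorphism and $\rho_1$ is a derivation with respect to it. So the formulas $h\mapsto\rho_0(h)$ and $\dd h\mapsto\rho_1(h)$ define a homomorphism $f:G\to\widetilde V$.

\smallskip\noindent\emph{The class $z$.} The Hochschild homology of $\Q H$ with coefficients in $\Q H\otimes\Q H$ is $\Q H$, concentrated in degree zero. Its $[1]$-component maps isomorphically to $HH_0(\Q H)_{[1]}$. Hence the connecting homomorphism of \eqref{fund} gives isomorphisms
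\[H_{j+1}(H,\Q)=HH_{j+1}(\Q H)_{[1]}\iso H_j(\Q H,\Om^1\Q H)_{[1]},\qquad j\geq0.\]
Up to sign, they are given by
\[a_0\otimes a_1\otimes a_2\otimes\cdots\mapsto a_0\,\dd a_1\otimes a_2\otimes\cdots.\]
Let $z$ be the image of $y$ under this formula, viewed as a class in $HH_n(G)$. Comparing with the formula for $\iota$, we find $f_*z=\iota\rho_*(y)=c$.

Put $X=C(G)_{1,[1]}$. Since $H$ is a homology sphere, Lemma \ref{graded}(i) shows that
\begin{equation}\label{free}
z:\ \La[n]\to X\quad\text{is an isomorphism in }\MM.
\end{equation}

\smallskip\noindent\emph{Detecting the other weights.} Let $g_1:G\to\Mat_3(G)$ be the homomorphism \eqref{three}. The trace $\Tr:C(\Mat_3(G))\to C(G)$ is a quasi-isomorphism of mixed complexes, and $\Tr\circ C(g_1)$ is multiplication by $2+(-2)^j$ in weight $j$. This scalar vanishes exactly for $j=1$. Therefore $g_1$ kills $z$, and the projection $\pi'$ of $C(G)$ onto the sum of the weights $j\neq1$ factors through $C(g_1)$.

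\smallskip\noindent\emph{Detecting the other conjugacy classes.} With $W$ and $\tau$ as in Lemma \ref{bern}, consider the $H$-graded algebra
\[R=\bigoplus\nolimits_{h\in H}G^h\otimes Wh\ \subset\ G\otimes(W\rtimes H).\]
Define $g_2:G\to R$ by $a\mapsto a\otimes h$ for $a\in G^h$. The component $R^h$ contains the invertible element $h\otimes h$. The algebra $R^1=G^1\otimes W$ has no Hochschild homology, by the K\"unneth formula. So $C(R)_{[1]}$ is acyclic by Lemma \ref{graded}(ii), and $g_2$ kills $z$.

Since $\tau$ is a trace, the formula
\[(a_0\otimes w_0)\otimes\dots\otimes(a_m\otimes w_m)\ \mapsto\ \tau(w_0\cdots w_m)\cdot a_0\otimes\dots\otimes a_m\]
defines a morphism of cyclic modules, and hence a morphism $C(R)\to C(G)$. Its composite with $C(g_2)$ multiplies the $[h]$-component by $\tau(h)$. Thus the projection of $C(G)$ onto the sum of the components with $h\neq1$ factors through $C(g_2)$. The same is then true of the projection $\pi''$ onto the weight one part of this sum.

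\smallskip\noindent\emph{Conclusion.} Put $G'=\Mat_3(G)\times R$ and $g=(g_1,g_2)$. We have proved (i). Let $\pi_X$ be the projection onto $X$, so that
\[\id_{C(G)}=\pi'+\pi''+\pi_X.\]
If $\varphi_*z=0$, then $\varphi\pi_X=0$ by \eqref{free}. Hence $\varphi=\varphi\pi'+\varphi\pi''$, and both terms factor through $C(g)$.
\end{proof}

\subsection{Proof of Theorem \ref{real}}
Consider pairs $(A,\theta)$ with $A\in\Alg$ and $\theta:C(A)\to N$. An \emph{extension} of such a pair is a pair $(A',\theta')$ with an injective homomorphism $i:A\to A'$, such that the cokernel of $i$ is a free $B$-module and $\theta'\circ C(i)=\theta$.

\begin{lem}\label{onto}
Every pair has an extension for which $\theta'$ is surjective on homology.
\end{lem}
\begin{proof}
Let $m\in H_n(N)$ with $n\geq0$. The weight one part of $C(\Q[x])$ is $\La$, so $\La[n]$ is a direct summand of $C(\Q[x]\otimes\Sigma^{\otimes n})\simeq C(\Q[x])[n]$. Map this summand to $N$ by $m$, and its complement by zero. By \eqref{adj} we obtain a morphism $C(B\otimes\Q[x]\otimes\Sigma^{\otimes n})\to N$ whose image contains $m$. Take the direct sum of $A$ with these algebras, over all $n$ and $m$. This suffices because $N$ is connective.
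\end{proof}

\begin{lem}\label{into}
Every pair $(A,\theta)$ has an extension such that $HH_\bullet(A)\to HH_\bullet(A')$ kills the kernel of $\theta_*$.
\end{lem}
\begin{proof}
Put $V=A^+$ and $E=(\Mat_\infty\otimes V)^+$. The algebra $E$ contains $\widetilde V$, and it contains $A$ in a corner. We have
\[C(E)\simeq C(A)\oplus C(B)\oplus C(B).\]
Extend $\theta$ by zero to a morphism $\theta_E:C(E)\to N$.

Let $I$ be the set of homogeneous elements in the kernel of $\theta_*$. For $c\in I$, let $G_c,G'_c,f_c,g_c,z_c$ be given by Proposition \ref{kill}. The morphism $\theta_E\circ C(f_c)$ kills $z_c$. Hence there is $\psi_c:C(G'_c)\to N$ in $\MM$ such that
\begin{equation}\label{agree}
\theta_E\circ C(f_c)=\psi_c\circ C(g_c).
\end{equation}
Extend $f_c$ and $g_c$ by $B$-linearity, and extend $\psi_c$ by means of \eqref{adj}. Form the algebras
\[F=\bigoplus_{c\in I}B\otimes G_c,\qquad E'=(\Mat_I\otimes E)\ \oplus\ \bigoplus_{c\in I}B\otimes G'_c.\]
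Define a homomorphism $v:F\to E'$ by
\[v(x)=(e_{cc}\otimes f_c(x),\ g_c(x)),\qquad x\in B\otimes G_c,\]
where the $e_{cc}$ are the diagonal matrix units. Let $\theta_{E'}:C(E')\to N$ have the components $\theta_E$ and $-\psi_c$. By \eqref{agree} and \eqref{adj}, we have $\theta_{E'}\circ C(v)=0$. So, by Lemma \ref{cone}, $\theta_{E'}$ extends to a morphism $\theta':C(A')\to N$, where $A'=\Cone(v)$.

The composite of corner embeddings $A\to E\to E'\to A'$ makes $(A',\theta')$ an extension of $(A,\theta)$. For $c\in I$, the image of $c$ in $HH_\bullet(E')$ equals $v_*z_c$, by Proposition \ref{kill}(i). It therefore vanishes in $HH_\bullet(A')$.
\end{proof}

Starting from $(A_0,\theta_0)$, apply Lemma \ref{onto} once and then Lemma \ref{into} repeatedly. This gives a sequence of extensions $(A_k,\theta_k)$. The union $A=\bigcup A_k$ has local units. It is a free $B$-module, since all the successive quotients are free.

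The complex $C(A)$ is the homotopy colimit of the sequence $C(A_k)$, so the $\theta_k$ extend to a morphism $\theta:C(A)\to N$. This morphism is surjective on homology because $\theta_1$ is. A class in its kernel comes from some $HH_\bullet(A_k)$ with $k\geq1$, and it dies in $HH_\bullet(A_{k+1})$. Hence $\theta$ is an isomorphism.\qed

\subsection{Proof of Theorem \ref{equiv}}
The functor is essentially surjective by Theorem \ref{real}. Given a morphism $\varphi:C(V)\to C(A)$ in $\MM_B$, apply that theorem to the algebra $V\oplus A$ and the morphism $(\varphi,\id)$. We get a homomorphism $f:V\to A'$ and a Hochschild equivalence $w:A\to A'$ with
\begin{equation}\label{roof}
\varphi=C(w)^{-1}\circ C(f).
\end{equation}
So the functor is full. Faithfulness rests on the following lemma.

\begin{lem}\label{faith}
Homomorphisms $f,g:V\to A$ with $C(f)=C(g)$ become equal in $\HH_B$.
\end{lem}
\begin{proof}
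Suppose first that $g=0$. By Lemma \ref{cone}, the identity of $C(A)$ extends to a morphism $C(\Cone(f))\to C(A)$. Theorem \ref{real} then gives a homomorphism $\Cone(f)\to A'$ whose restriction $w$ to $A$ is a Hochschild equivalence. The composite $wf$ factors through $\CC\otimes V$, which is isomorphic to the zero algebra in $\HH_B$. Thus $wf$, and hence $f$, equals the zero homomorphism in $\HH_B$.

Next we recall a standard argument showing that the corner embeddings $A\to\Mat_3\otimes A$ coincide in $\HH_B$. It is enough to see that $\Ad(p)=\id$ on $D=\Mat_3\otimes A$ for each $p\in\GL_3(\Q)$. Let $j_1,j_2:D\to\Mat_2\otimes D$ be the corner embeddings, and put $\sigma=\Ad\diag(p,1)$. From $\sigma j_2=j_2$ we get $\sigma=\id$ in $\HH_B$. From $\sigma j_1=j_1\Ad(p)$ we then get $\Ad(p)=\id$.

Now let $g$ be arbitrary. By \eqref{roof}, after composing $f$ and $g$ with a Hochschild equivalence we may assume that there is $h:V\to A$ with $C(h)=-C(f)$. By the first paragraph, $\diag(f,h)$ and $\diag(h,g)$ are zero in $\HH_B$. The homomorphism $\diag(f,h,g)$ factors as
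\[V\xrightarrow{(\id,\,g)}V\oplus A\xrightarrow{\diag(f,h)\oplus\id}(\Mat_2\otimes A)\oplus A\longrightarrow\Mat_3\otimes A.\]
The functor $(-)\oplus A$ preserves Hochschild equivalences, so it descends to $\HH_B$. Hence $\diag(f,h,g)=\diag(0,0,g)$ in $\HH_B$. In the same way, $\diag(f,h,g)=\diag(f,0,0)$. The corner embeddings are equal and invertible in $\HH_B$, so $f=g$ there.
\end{proof}

Let $s:V\to V'$ be a Hochschild equivalence and let $f:V\to A$ be a homomorphism. By \eqref{roof} we can write $C(f)C(s)^{-1}=C(w)^{-1}C(f')$. Lemma \ref{faith} gives $f's=wf$ in $\HH_B$, that is, $fs^{-1}=w^{-1}f'$. It follows that every morphism of $\HH_B$ has the form $w^{-1}f$.

Finally, let $\alpha=w^{-1}f$ and $\beta$ be parallel morphisms with the same image in $\MM_B$. Write $w\beta=w'^{-1}g$. Then $C(w'f)=C(g)$, so $w'f=g$ in $\HH_B$ by Lemma \ref{faith}. Hence $\alpha=\beta$.\qed

\subsection{Proof of Theorem \ref{gm}}
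Put $F^j=M$ for $j<0$, and let $\mathsf R=\bigoplus_{j\in\Z}F^j$ be the Rees module. Here $F^j$ is placed in degree $2j$, and $u$ acts by the inclusions $F^j\subset F^{j-1}$. By transversality and flatness, $\nabla$ defines a differential
\[\Om^i\otimes_BF^j\to\Om^{i+1}\otimes_BF^{j-1}\]
on $\Om\otimes_B\mathsf R$, which we denote by $u\nabla$. The $u$-completion of this complex is a DG module over $(\Om[[u]],u\dd)$. By \S\ref{gmdef}, it has the form $N^-$ for an object $N\in\MM_B$.

As a DG module over $\Om$, the object $N$ is the reduction of $\Om\otimes_B\mathsf R$ modulo $u$. It has a finite filtration with quotients
\[\Om\otimes_B(F^j/F^{j+1})[2j],\qquad0\leq j<r,\]
each with zero differential. So $N$ is connective. Since $\Om$ is flat over $B$, the derived base change of each quotient along $\Om\to\Om_\g$ is the ordinary one. It follows that the natural map
\begin{equation}\label{base}
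N_\g\to(\Om_\g\otimes_B\mathsf R,\ u\nabla)
\end{equation}
is a quasi-isomorphism modulo $u$. Both sides are $u$-complete, so \eqref{base} is a quasi-isomorphism. The same argument applies to each step of the filtration of $\Om_\g$ by the degree of forms.

By Theorem \ref{real} and Remark \ref{unital}, there is a unital algebra $A$ of the required kind with $C(A)\simeq N$. Taking $\g=0$ in \eqref{base} gives $HC^-_\bullet(A/B)=\mathsf R$. Reducing modulo $u$ and inverting $u$, we obtain the asserted Hochschild homology, periodic cyclic homology and Hodge filtration. Taking $\g=\Der_\kk B$, we see that the first differential of the spectral sequence of \S\ref{gmdef} is $u\nabla$. So the Gauss-Manin connection is $\nabla$.\qed

\subsection{Proof of Proposition \ref{expo}}
Let $\xi$ be a derivation of $\kk$. Extend it to $B$ by $\xi(x)=0$, and to $\overline\kk((x))$ coefficientwise. We may assume $\xi\neq0$. Applying \S\ref{gmdef} to $\g=B\partial_x\oplus B\xi$, we get an operator $\nabla_\xi$ on $HP_i(A/B)$ that commutes with $\nabla_{x\partial_x}$.

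By regularity, over $\overline\kk((x))$ there is a basis in which $\nabla_{x\partial_x}=x\partial_x+\Gamma$ for a constant matrix $\Gamma$. The eigenvalues of $\Gamma$ are the exponents. In this basis write $\nabla_\xi=\xi+\Phi$, where $\Phi=\sum_m\Phi_mx^m$. The commutation relation reads
\[x\partial_x\Phi+[\Gamma,\Phi]=\xi(\Gamma).\]
Its constant term is $\xi(\Gamma)=[\Gamma,\Phi_0]$, so $\xi(\Tr\Gamma^m)=0$ for all $m\geq1$. As this holds for every $\xi$, the numbers $\Tr\Gamma^m$ are algebraic over $\Q$. Hence so are the eigenvalues of $\Gamma$.

Conversely, if $\lambda$ is algebraic, then $\dd\lambda=0$ in $\Om^1_{B/\Q}$. So $\dd+\lambda\,\dd x/x$ is a flat absolute connection, and Theorem \ref{gm} applies to it.\qed

\end{document}
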